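\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\LL}{\mathbb{L}}

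\title[Irreducible immutable triples in characteristic $2$]{A short proof of the classification of irreducible immutable triples in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite quasisimple group and $V$ a non-trivial irreducible $\GF(2)G$-module. Parker and Rodrigues determined when a maximal subgroup of $G$ has the same orbits as $G$ on $V$. We give a shorter proof of their theorem, which needs no machine calculation and no classification of modules without a regular orbit.
\end{abstract}

\maketitle

\section{Introduction}

Passing from a linear group to a proper subgroup nearly always breaks up some orbit on vectors. Parker and Rodrigues \cite{PR} gave a name to the exceptions.

\begin{definition}
For a finite group $G$, a proper subgroup $H$ and a $\GF(2)G$-module $V$, the triple $(G,H,V)$ is \emph{immutable} if $vH=vG$ for every $v\in V$.
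\end{definition}

The obvious examples have $H$ transitive on the set $V^\#$ of non-zero vectors. The main theorem of \cite{PR} lists the others when $G$ is quasisimple, $H$ is maximal and $V$ is non-trivial and irreducible. The purpose of this paper is to prove that theorem more simply. The kernel of the action is central, and so lies in $H$; we factor it out. Throughout, natural and spin modules are viewed over $\GF(2)$.

\begin{theoremA}[Parker and Rodrigues]
Let $G$ be a quasisimple group with a maximal subgroup $H$ and a faithful irreducible $\GF(2)G$-module $V$. The triple $(G,H,V)$ is immutable precisely when $H$ is transitive on $V^\#$ or the triple is in the following list, where $q=2^a$.
\begin{enumerate}
\item $G\cong\Omega_{2n}^-(q)$, $n\ge3$ is odd, $H\cong\GU_n(q)$, and $V$ is natural for both groups.
\item $G\cong\Omega_{2n}^+(q)$, $n\ge4$ is even, $H\cong\GU_n(q).2$, and $V$ is natural for both groups.
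\item $G\cong\Omega_8^+(q)$, $H\cong\Sp_6(q)$, and $V$ is natural for $G$ and a spin module for $H$.
\item $G\cong\Sp_6(q)$, $H\cong\SO_6^-(q)$, and $V$ is the spin module for both groups.
\item $G\cong\Omega_8^+(2)$, $H\cong\Alt(9)$, and $V$ is natural for $G$ and a spin module for $H$.
\item $G\cong\Alt(9)$, $H\cong\PGaL_2(8)$, and $V$ is the fully deleted permutation module.
\end{enumerate}
In each of {\rm(ii), (iii), (v)} and {\rm(vi)} the subgroups $H$ form two conjugacy classes.
\end{theoremA}

For classical groups on their natural modules, a related question was treated earlier by Liebeck \cite{Liebeck}. The proof in \cite{PR} starts from the factorisations $G=HC_G(v)$ and the tables of Liebeck, Praeger and Saxl \cite{LPS}, and so does ours. For the alternating and sporadic groups and the classical groups in odd characteristic, \cite{PR} then applies the classifications \cite{FMOW,FOS,Lee} of modules without a regular orbit and examines the resulting lists with {\sc Magma}. In characteristic $2$ it eliminates tensor products and spin modules family by family, again with some computation.

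Two ideas replace most of this work. The first is that in characteristic $2$ the stabiliser of a suitable vector fixed by a unipotent radical lies in a parabolic subgroup which can be read from the Dynkin diagram (Lemma~\ref{face}). Since $H$ supplements very few parabolic subgroups, certain parabolic indices are forced to have the form $1+e+\dots+e^{d-1}$, where $e=|\mathrm{End}_G(V)|$. This one condition removes all tensor products, all large spin modules and all large exterior powers. The second is that $G$ preserves the Clifford decomposition of $V$ for an abelian normal subgroup of $H$, which makes that subgroup cyclic (Lemma~\ref{clifford}). Together with the existence of a supplement of odd index, this leaves little to do in odd characteristic. Alternating groups yield to direct arguments with short cycles.

Besides \cite{LPS} and standard theory, we use published data on a few small groups, mainly from \cite{ATLAS,ModAtlas}. We owe to \cite{PR} the content of Lemma~\ref{basic}, the use of Kantor's theorem in Lemma~\ref{alt trans}, and the comparison of $3$-ranks in Section~\ref{sec:exc}; all of these are proved here. The count in Lemma~\ref{cover} is a familiar one (see \cite[Lemma 2.4]{GLPST}), and the use of weights in Lemma~\ref{weights} goes back to Landazuri and Seitz \cite{LS}. Lemma~\ref{face} rests on Smith's theorem \cite{Smith} and is modelled on the description of the stabilisers of faces of a weight polytope (see, for example, \cite{DK}). We do not revisit the second theorem of \cite{PR}, which concerns reducible modules.

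Section~\ref{sec:imm} contains the general lemmas and Section~\ref{sec:fact} records what is needed from \cite{LPS}. Sections~\ref{sec:alt} to~\ref{sec:even} take the families of simple groups in turn, and Theorem~A is proved at the end of Section~\ref{sec:even}. Groups act on the right. A \emph{supplement} to $H$ in $G$ is a proper subgroup $M$ with $G=HM$. The subspace stabilisers $P_i$, $N_i$ and $N_i^\pm$ in classical groups are as in \cite{LPS}, and for even $q$ we write $\SO_{2n}^-(q)=\Omega_{2n}^-(q).2$.

\section{Immutability}\label{sec:imm}

The following is assumed in every section except Section~\ref{sec:fact}, up to the final proof of Theorem~A.

\begin{hypothesis}\label{hyp}
$(G,H,V)$ is an immutable triple in which $G$ is quasisimple, $H$ is maximal and $V$ is faithful and irreducible.
\end{hypothesis}

Put $Z=Z(G)$. Then $Z$ is cyclic of odd order, acts semiregularly on $V^\#$ and lies in every maximal subgroup of $G$.

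\begin{lemma}\label{basic}
\begin{enumerate}
\item For each $v\in V^\#$, the group $C_G(v)$ is a supplement to $H$.
\item Some maximal subgroup of odd index is a supplement to $H$.
\item $V|_H$ is irreducible. Hence $C_V(N)=0$ for $1\ne N\trianglelefteq H$, and $O_2(H)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) says that $H$ is transitive on $vG$. For (ii), take $v$ fixed by a Sylow $2$-subgroup. Part (iii) holds because every $H$-invariant subset of $V$ is $G$-invariant.
\end{proof}

\begin{lemma}\label{clifford}
Every abelian normal subgroup $A$ of $H$ is cyclic.
\end{lemma}

\begin{proof}
We may assume that $A\not\le Z$. Let $V_1,\dots,V_k$ be the homogeneous components of $V|_A$. Their union is $H$-invariant and therefore $G$-invariant. A sum of two non-zero vectors from different components is outside this union, so each subspace $V_ig$ lies in a single component. Thus $G$ permutes the components. The kernel of this action contains $A$, and so is $G$. Hence $k=1$, and $A$ has a faithful irreducible module.
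\end{proof}

\begin{lemma}\label{cover}
If each vector is fixed by one of the subgroups $X_1,\dots,X_k$, then $|V:C_V(X_i)|\le k$ for some $i$. In particular, if a prime $r$ divides $|G:H|$, then for some subgroup $R$ of order $r$ the index $|V:C_V(R)|$ is at most the number of subgroups of order $r$ in $G$.
\end{lemma}

\begin{proof}
We have $|V|\le\sum_i|C_V(X_i)|$. By Lemma~\ref{basic}, $|G:H|$ divides every $|C_G(v)|$.
\end{proof}

The \emph{weights} of an abelian subgroup $Q$ of odd order are the linear characters of $Q$ which occur in $V\otimes\overline{\GF(2)}$.

\begin{lemma}\label{weights}
If $X\le N_G(Q)$ has $j$ regular orbits on the weights of $Q$, then $\dim C_V(X)\ge j$ and $\dim V/C_V(X)\ge j(|X|-1)$.
\end{lemma}

\begin{proof}
The weight spaces in a regular orbit add up to a non-zero free $X$-module.
\end{proof}

The last lemma of the section deals with the triple covers of $\G_2(3)$ and $\Omega_7(3)$.

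\begin{lemma}\label{lift}
Suppose that $|Z|=3$ and that $A/Z$ is an elementary abelian $3$-subgroup of $G/Z$. If $N_G(A)$ fixes no non-zero linear or alternating form on $A/Z$, then $A$ is elementary abelian. This applies whenever $A/Z$ is irreducible of odd rank at least $3$.
\end{lemma}

\begin{proof}
Commutation defines an invariant alternating form on $A/Z$, so $A$ is abelian. Cubing then defines an invariant linear form, so $A$ has exponent $3$.
\end{proof}

\section{Factorisations}\label{sec:fact}

We regard $\Alt(5)$, $\PSL_2(7)$, $\PSp_4(3)$ and ${}^2\G_2(3)'$ as classical groups in characteristic $2$, the groups $\PSL_2(9)\cong\Sp_4(2)'$ and $\SL_4(2)$ as alternating groups, $\G_2(2)'$ as $\PSU_3(3)$, and the Tits group as exceptional. The known omissions from \cite{LPS} concern groups which are not simple (see \cite{GGS} and \cite[Section 2.2]{GLWX}), and so do not affect us.

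\begin{proposition}[{\cite[Theorem D]{LPS}}]\label{fact alt}
Let $n\ge9$ and $\Alt(n)=AB$ with $A$ and $B$ proper. After possibly exchanging $A$ and $B$, either
\begin{enumerate}
\item $\Alt(n-k)\le A\le\Sym(n-k)\times\Sym(k)$ and $B$ is $k$-homogeneous, where $1\le k\le5$; or
\item $n=10$, $A$ is $\PSL_2(8)$ or $\PGaL_2(8)$, and $B$ is transitive and normalises $\Alt(5)\times\Alt(5)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{fact}
Let $L$ be a non-abelian simple group and $A$ a maximal subgroup which has a supplement of odd index.
\begin{enumerate}
\item If $L$ is sporadic, then $(L,A)$ is $(\M_{11},\PSL_2(11))$, $(\M_{12},\M_{11})$, $(\M_{23},23{:}11)$, $(\M_{24},\M_{23})$ or $(\M_{24},\PSL_2(23))$.
\item If $L$ is exceptional, then $L=\G_2(q)$ with $q=3^a$, and each maximal supplement to $A$ is $\SL_3(q).2$, $\SU_3(q).2$ or ${}^2\G_2(q)$.
\item If $L$ is classical over $\GF(q)$ in odd characteristic $p$, then one of the following holds.
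\begin{enumerate}
\item $A$ is parabolic and $L$ is $\PSL_2(q)$, $\Omega_{2m+1}(q)$ or $\POm_{2m}^+(q)$ with $m\ge3$. Unless $L=\PSL_2(p)$, the group $Z(O_p(A))$ is non-cyclic. If $L=\Omega_7(3)$, then $A=P_3$.
\item $L=\PSL_n(q)$ with $n$ odd, $A$ has type $\GL_{n/b}(q^b)$ with $b$ prime, and each maximal supplement to $A$ is conjugate to $P_1$ or $P_{n-1}$.
\item $L=\POm_{2m}^-(q)$ with $m\ge3$ odd and $q\equiv1\pmod4$, and $A$ has type $\GU_m(q)$.
\item $(L,A)$ is $(\Omega_7(q),\G_2(q))$ or $(\POm_8^+(3),\Omega_7(3))$.
\item $(L,A)=(\Omega_7(3),N_1^+)$, and each maximal supplement to $A$ is $\G_2(3)$, $\Sp_6(2)$ or $\Sym(9)$.
\end{enumerate}
\item If $L$ is classical in characteristic $2$, then, up to automorphisms of $L$, the pair $(L,A)$ and the set $\mathcal F=\{i\mid L=AP_i\}$ appear in Table~\ref{tab}. If $L=\SL_2(q)$, then each maximal supplement to $A$ is a Borel subgroup.
\end{enumerate}
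\end{proposition}

\begin{table}[ht]
\begin{tabular}{clll}
\hline
Row&$L$&$A$&$\mathcal F$\\
\hline
1&$\PSL_n(q)$, $n\ge2$&type $\GL_{n/b}(q^b)$ or $\Sp_n(q)$&$\{1,n-1\}$\\
2&$\SL_5(2)$&$31{:}5$&$\{1,2,3,4\}$\\
3&$\Sp_{2n}(q)$, $n\ge2$&$\Sp_{2n/b}(q^b).b$, or $\G_2(q)$ if $n=3$&$\{1\}$\\
4&$\Omega_{2n}^\epsilon(q)$, $n\ge5$, $\epsilon1=(-1)^n$&$\GU_n(q).\gcd(2,n)$&$\{1\}$\\
5&$\PSU_9(2)$&$\mathrm J_3$&$\{1\}$\\
6&$\Omega_{10}^-(2)$&$\Alt(12)$&$\{1\}$\\
7&$\Sp_{2n}(q)$, $n\ge2$&$\SO_{2n}^-(q)$&$\{n\}$\\
8&$\PSU_{2n}(q)$, $n\ge2$&$N_1$, or $3^3{:}\Sym(4)$ in $\SU_4(2)$&$\{n\}$\\
9&$\Omega_{2n}^+(q)$, $n\ge4$&$N_1$, $N_2^-$, or $\Alt(9)$ in $\Omega_8^+(2)$&$\{n-1,n\}$\\
\hline
\end{tabular}\vspace{3mm}
\caption{Parabolic factorisations in characteristic $2$; $b$ is a prime dividing $n$.}\label{tab}
\end{table}

\begin{proof}
This is read from \cite[Theorems A--C, Tables 1--6]{LPS}. In characteristic $2$ the maximal subgroups of odd index are the maximal parabolic subgroups, so only (iii) calls for comment.

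In $\PSL_2(q)$ every maximal factorisation involves $P_1$, which has even index; so $A=P_1$. The entries for $\Omega_7(q)$ and $\POm_8^+(3)$ give (a), (d) and (e). In the other groups, viewing $\PSL_4(q)$ and $\PSU_4(q)$ as orthogonal groups, the factors which can have odd index are $P_1$ and $P_{n-1}$ in $\PSL_n(q)$, $N_1^-$ in $\Omega_{2m+1}(q)$, and $N_1$ in $\POm_{2m}^\epsilon(q)$. Their indices are
\[
(q^n-1)/(q-1),\qquad q^m(q^m-1)/2,\qquad q^{m-1}(q^m-\epsilon1)/2.
\]
The first is odd only for odd $n$, which gives (b). The second, and the third with $\epsilon=+$, can be odd only for odd $m$. Then $A$ stabilises a maximal totally singular subspace and (a) holds. The third with $\epsilon=-$ gives (c).
\end{proof}

By Lemma~\ref{basic}(ii), Proposition~\ref{fact} applies to $(G/Z,H/Z)$ under Hypothesis~\ref{hyp}.

\section{Alternating groups}\label{sec:alt}

Here $G/Z=\Alt(n)$ acts on $\Omega=\{1,\dots,n\}$, with $n\ge6$. If $n\ge8$, then $Z=1$. When $H$ is intransitive, Lemma~\ref{basic}(i) shows that every $C_G(v)$ is $k$-homogeneous for some $0<k<n$, and hence transitive.

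The irreducible $\GF(2)\Alt(7)$-modules have dimensions $1$, $4$, $6$, $14$ and $20$ \cite{ModAtlas}. None of these is divisible by both $4$ and $3$, the orders of $2$ modulo $5$ and $7$. So on any non-zero $\GF(2)\Alt(7)$-module, a $5$-cycle or a $7$-cycle fixes a non-zero vector.

\begin{lemma}\label{alt intrans}
If $n\ge9$, then $H$ is transitive on $\Omega$.
\end{lemma}

\begin{proof}
Otherwise every vector stabiliser is transitive. The transitive maximal subgroups of $\Alt(9)$ have even index \cite{ATLAS}, so $n\ge10$.

Let $z$ be a cycle of length $5$ or $7$ with $C_V(z)\ne0$, and let $\Delta$ be its support. A Sylow $2$-subgroup $T$ of $N_G(\langle z\rangle)$ fixes some $v\in C_V(z)^\#$. Put $X=C_G(v)$. A primitive group containing a cycle of prime length at most $n-3$ contains $\Alt(n)$, by Jordan's theorem, so $X$ is imprimitive. Take a system of blocks $\Gamma_1,\Gamma_2,\dots$ of least size $s>1$. The cycle $z$ cannot move a block, so we may assume that $\Delta\subseteq\Gamma_1$. Thus $s\ge5$.

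Some odd permutation of $\Delta$ normalises $\langle z\rangle$, so $T$ induces a Sylow $2$-subgroup of $\Sym(\Omega\setminus\Delta)$. The transpositions in this Sylow subgroup cover all but at most one point of $\Omega\setminus\Delta$. Hence some element of $T$ induces a transposition on a block other than $\Gamma_1$. The stabiliser in $X$ of a block is primitive on that block, and therefore induces the full symmetric group. Taking conjugates of $z$, we find that $\Alt(\Gamma_i)\le X$ for all $i$.

Choose $x\in\Gamma_1$ and $y\in\Gamma_2$, and let $g$ be the product of $(x,y)$ and a transposition of $\Gamma_1\setminus\{x\}$. For $i=1,2$, each of the groups $\Alt(\Gamma_i)$ and $\Alt(\Gamma_ig)$ preserves only one of the partitions $\{\Gamma_j\}$ and $\{\Gamma_jg\}$, and fixes exactly one of $v$ and $vg$. So none of these four groups lies in $Y=C_G(v+vg)$. On the other hand, $Y$ contains the alternating groups on $\Gamma_1\setminus\{x\}$, on $\Gamma_2\setminus\{y\}$ and on each $\Gamma_j$ with $j\ge3$.

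The maximal sets $\Sigma$ with $|\Sigma|\ge3$ and $\Alt(\Sigma)\le Y$ are disjoint. As $Y$ is transitive, they partition $\Omega$ into parts of equal size. By the previous paragraph each part is a union of some of the sets
\[
\{x\},\quad\{y\},\quad\Gamma_1\setminus\{x\},\quad\Gamma_2\setminus\{y\},\quad\Gamma_3,\ \dots,
\]
and a part containing $x$ or $y$ contains neither $\Gamma_1\setminus\{x\}$ nor $\Gamma_2\setminus\{y\}$. Modulo $s$, the part containing $x$ thus has size $1$ or $2$, while the part containing $\Gamma_1\setminus\{x\}$ has size $-1$ or $-2$. This contradicts $s\ge5$.
\end{proof}

\begin{lemma}\label{alt trans}
If $n\ge9$, then Theorem~{\rm A(vi)} holds.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{fact alt}, knowing that $H$ is transitive. If $n=10$ and $H$ normalises $\Alt(5)\times\Alt(5)$, then every supplement fixes a point and has even index, which is not allowed. Hence for each $v\in V^\#$ there is $k$ with
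\begin{equation}\label{stab}
\Alt(n-k)\le C_G(v)\le\Sym(n-k)\times\Sym(k),\qquad1\le k\le5.
\end{equation}

Let $c$ and $d$ be disjoint $3$-cycles. If $cd$ or $cd^{-1}$ fixes $v\ne0$, then one of $c$ and $d$ lies in the group $\Alt(n-k)$ of \eqref{stab}, so both fix $v$. Now $V$ is the sum of the fixed spaces of the four subgroups of order $3$ in $\langle c,d\rangle$. Thus $V=C_V(c)+C_V(d)$, and $[V,c]\le C_V(d)$. That is, $[V,c]$ is centralised by the alternating group on the fixed points of $c$.

Put $W=[V,(1,2,3)]$ and $t=(1,2)(4,5)$. We claim that $\Alt(\{3,\dots,n\})$ fixes a vector of $W^\#$. Take $w\in C_W(t)^\#$. It is fixed by $\langle t,\Alt(\{4,\dots,n\})\rangle$, the stabiliser of the pair $(\{1,2\},3)$. So $u=w+w(3,4,x)$ does not depend on $x\ge5$. If $u=0$, then $w$ is as claimed. If not, then $u$ lies in every $[V,(3,4,x)]$ and so is fixed by $\Alt(\Omega\setminus\{3,4\})$; a conjugate of $u$ is then as claimed.

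Taking fixed points of $t$ once more, we obtain $u_{12}\in W^\#$ fixed by the stabiliser of $\{1,2\}$. Its images $u_{ij}$ satisfy $u_{ij}+u_{jk}+u_{ki}=0$, since $1+c+c^2$ annihilates $[V,c]$. Therefore $\{i,j\}\mapsto u_{ij}$ extends to a non-zero homomorphism from the module of even subsets of $\Omega$, and $V$ is the fully deleted permutation module.

If $n\ge12$, a $6$-set violates \eqref{stab}. So $n\le11$. By immutability $H$ is transitive on $4$-sets, and also on $6$-sets if $n=11$. The only $4$-homogeneous proper subgroups of $\Alt(n)$ for $9\le n\le11$ are $\PSL_2(8)$ and $\PGaL_2(8)$ of degree $9$, and $\M_{11}$ \cite{Kantor,ATLAS}. As $7$ divides $\binom{11}6$ but not $|\M_{11}|$, we have $n=9$ and $H\cong\PGaL_2(8)$.
\end{proof}

\begin{proposition}\label{alt}
If $G/Z$ is an alternating group, then $H$ is transitive on $V^\#$ or Theorem~{\rm A(vi)} holds.
\end{proposition}

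\begin{proof}
We may assume that $6\le n\le8$. The subgroups $\Alt(n)$ of $\GL_4(2)$ are transitive on non-zero vectors, so it is enough to show that $Z=1$ and $\dim V=4$. We use \cite{ATLAS,ModAtlas} and Lemma~\ref{basic}.

Let $n=6$. Every proper subgroup of odd index has index divisible by $15$, so $H=Z\times\Alt(5)$. If $|Z|=3$, then $V$ has dimension $2$ or $4$ over $\GF(4)$, and a generator of $Z$ has determinant different from $1$. As $G$ is perfect, we get $Z=1$ and $\dim V=4$.

Let $n=7$. Since $O_2(H)=1$, the group $H/Z$ is $\Alt(6)$, $\Sym(5)$ or $\SL_3(2)$. If $|Z|=3$, then irreducibility of $V|_H$ gives $\dim_{\GF(4)}V\in\{3,4,8,9\}$, whereas the faithful degrees of $G$ are $6$, $15$ and $24$. So $Z=1$ and $\dim V\in\{3,4,8,16\}$, which forces $\dim V=4$.

Let $n=8$. Each transitive maximal subgroup has a non-trivial normal $2$-subgroup and order prime to $5$. So $H$ is intransitive, all vector stabilisers are transitive, and a $5$-cycle fixes no vector of $V^\#$. The Brauer characters now give $\dim V=4$.
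\end{proof}

\section{Sporadic simple groups}\label{sec:spor}

\begin{proposition}\label{spor}
$G/Z$ is not sporadic.
\end{proposition}

\begin{proof}
Otherwise $Z=1$ and $(G,H)$ is listed in Proposition~\ref{fact}(i). In every case $3$ divides $|G:H|$, and $G$ embeds in $\M_{24}$, which has $356224<2^{19}$ subgroups of order $3$. By Lemma~\ref{cover}, some element $x$ of order $3$ has $\dim[V,x]\le18$. The Brauer characters \cite{ModAtlas} show that $\dim[V,x]\ge20$ whenever $\dim V>11$. So $\dim V\le11$.

If $G$ is $\M_{11}$ or $\M_{12}$, then $V$ is the unique irreducible module of dimension $10$. It is the fully deleted permutation module for an action of degree $11$ or $12$ respectively, and for $\M_{12}$ we choose the action in which $H$ fixes a point. Then $G$ is transitive on $4$-sets, but $H$ is not \cite{Kantor}.

If $G$ is $\M_{23}$ or $\M_{24}$, then $V$ is the $11$-dimensional Golay code or cocode module, and $G$ has an orbit of length $1288$ or $1771$. Both lengths are divisible by $7$, so $(G,H)=(\M_{24},\M_{23})$. But the octads and the $2$-sets give $G$-orbits in the respective modules, and $H$ is transitive on neither.
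\end{proof}

\section{Exceptional groups}\label{sec:exc}

\begin{proposition}\label{exc}
$G/Z$ is not an exceptional group of Lie type.
\end{proposition}

\begin{proof}
Otherwise $G/Z=\G_2(3^a)$, by Proposition~\ref{fact}(ii). This group has $3$-rank $4a$, and the listed supplements have $3$-rank $2a$ \cite[Theorem 3.3.3]{GLS3}.

We claim that $G$ itself has an elementary abelian subgroup $A$ of order $3^{4a}$. Only the triple cover of $\G_2(3)$ is in question. In $\G_2(3)$ the root subgroups of the three highest roots generate a group $3^3$, on which the Cartan subgroup $2^2$ acts by its three non-trivial characters. Lemma~\ref{lift} applies to its preimage and proves the claim.

A non-zero vector $v$ in an irreducible $A$-submodule has $|A:C_A(v)|\le3$. Since $C_Z(v)=1$, the supplement $C_G(v)Z/Z$ has $3$-rank at least $4a-1>2a$, a contradiction.
\end{proof}

\section{Classical groups in odd characteristic}\label{sec:odd}

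We eliminate cases (a)--(e) of Proposition~\ref{fact}(iii). In (b), $G$ is a quotient of $\SL_n(q)$. In the other cases $Z=1$, unless $G$ is the triple cover of $\Omega_7(3)$.

\begin{lemma}
Case {\rm(a)} does not occur.
\end{lemma}

\begin{proof}
The preimage of $Z(O_p(H/Z))$ is an abelian normal subgroup of $H$; for the triple cover this follows from Lemma~\ref{lift}. By Lemma~\ref{clifford}, $G=\PSL_2(p)$. Here $p\ge11$ and $H=QT$, with $|Q|=p$ and $|T|=(p-1)/2$.

Lemma~\ref{weights} gives $C_V(T)\ne0$. As $|N_G(T):T|=2$, the group $N_G(T)$ fixes some $v\ne0$. Now $|C_G(v)|$ is divisible by $p-1$ and by $|G:H|=p+1$, so $C_G(v)$ has index $p$. By Galois' theorem, $p=11$. Then $G$ has $55$ subgroups $R$ of order $3$, all conjugate, and $\dim[V,R]$ is even. So $\dim[V,R]\le4$ by Lemma~\ref{cover}. Two such subgroups generate $G$, whence $\dim V\le8$. But an element of order $11$ requires $\dim V\ge10$.
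\end{proof}

\begin{lemma}
Cases {\rm(b)} and {\rm(c)} do not occur.
\end{lemma}

\begin{proof}
Suppose first that (b) holds with $b<n$, or that (c) holds. In (b), Zsigmondy's theorem gives a prime $r$ dividing $q^b-1$ but not $q-1$. In (c), let $r$ be an odd prime dividing $q+1$. The scalars of order $r$ in the extension field generate a normal subgroup $R$ of $H$ with $R\not\le Z$. This subgroup stabilises a $\GF(q^b)$-point in (b) and an isotropic $\GF(q^2)$-point in (c), so it lies in a proper parabolic subgroup $P$. With $Q=O_p(P)$ we have $C_P(Q)\le QZ$, so $[Q,R]\ne1$.

We now use \cite[Theorem 3.4]{BG}: if a soluble group $QR$ of odd order has a normal Hall subgroup $Q$ with complement $R$ of prime order, and $R$ has no non-zero fixed vector on a module of coprime characteristic, then $[Q,R]$ acts trivially. It gives $C_V(R)\ne0$, contrary to Lemma~\ref{basic}(iii).

There remains (b) with $b=n$, where $|H|$ divides $n(q^n-1)/(q-1)$. For $v\ne0$, the group $C_G(v)$ then has index $1$ or $n$ in a conjugate $P$ of $P_1$ or $P_{n-1}$. Now $Q=O_p(P)$ is an abelian minimal normal subgroup of order $s=q^{n-1}>n$, and a maximal subgroup of $P$ not containing $Q$ has index $s$. Hence $Q\le C_G(v)$. There are $2(q^n-1)/(q-1)<3s$ such subgroups $Q$. Each has $\dim V/C_V(Q)\ge s-1$, because $P$ is transitive on the non-trivial characters of $Q$. Lemma~\ref{cover} yields $2^{s-1}<3s$, which is false as $s\ge9$.
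\end{proof}

\begin{lemma}
Cases {\rm(d)} and {\rm(e)} do not occur.
\end{lemma}

\begin{proof}
Let $P$ be the stabiliser in $G$ of a singular point, $Q=O_p(P)$ and $K=O^{p'}(P)$. Then $K$ acts on $Q/Z$ as $\Omega_5(q)$ or $\Omega_6^+(3)$ acts on its natural module. The group $Q$ is elementary abelian, by Lemma~\ref{lift} if $Z\ne1$.

In case (e), take $v\ne0$ with $|Q:C_Q(v)|\le3$. The image of $C_Q(v)$ in $\Omega_7(3)$ is elementary abelian of order at least $3^4$. It cannot lie in $\Sp_6(2)$ or $\Sym(9)$, whose Sylow $3$-subgroups are non-abelian of order $3^4$. It contains a non-singular vector of $Q/Z$, which has Jordan blocks $3,1,1,1,1$ on the natural module, and $\G_2(3)$ has no such element \cite{Lawther}. This excludes every supplement.

In case (d), $|G:H|=q^3(q^4-1)/2$. Let $r$ be an odd prime dividing $q^2+1$; then $r\ge5$. By Lemma~\ref{cover}, some subgroup $R$ of order $r$ has $|V:C_V(R)|<|G|$. In $\Omega_7(q)$, such a subgroup has a $4$-dimensional commutator space on the natural module. We may assume the same in $\POm_8^+(3)$, since triality permutes the three classes of elements of order $5$ transitively \cite{ATLAS}. So we may take $R\le K$. If $R$ moves $k$ weights of $Q$, then Lemma~\ref{weights} gives
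\begin{equation}\label{bound}
2^{4k/5}<|G|.
\end{equation}
As $[Q,K]\ne1$, the group $K$ has a non-trivial orbit on the weights.

If $G=\Omega_7(q)$, this orbit has length at least $q^4-q^2$, and $R$ fixes $q$ characters of $Q$. So $k\ge q^4-q^2-q$, while $|G|<q^{21}$. If $G=\POm_8^+(3)$, then likewise $k\ge234-9$, while $|G|<3^{28}$. If $G$ is the triple cover of $\Omega_7(3)$, the orbit has length at least $27$, the least index of a proper subgroup of $\Omega_5(3)$. The squares of its members form a second orbit of weights, since they restrict differently to $Z$. As $|C_Q(R)|=9$, we have $k\ge45$, while $|G|<3^{22}<2^{36}$. In each case \eqref{bound} fails.
\end{proof}

These three lemmas prove the following.

\begin{proposition}\label{odd}
$G/Z$ is not a classical group in odd characteristic.\qed
\end{proposition}

\section{Classical groups in characteristic $2$}\label{sec:even}

Now $(G/Z,H/Z)$ and $\mathcal F$ are as in Table~\ref{tab}. As $|Z|$ is odd, $G$ is a quotient of the universal group of Lie type.

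Let $\Phi$ be the root system of the $BN$-pair of $G$, with root subgroups $X_\delta$ and fundamental system $\Pi$. For $J\subseteq\Pi$, let $R_J=Q_JL_J$ be the standard parabolic subgroup, where $Q_J=\langle X_\delta\mid\delta\in\Phi^+\setminus\Phi_J\rangle$ is the unipotent radical and $L_J$ is the Levi complement. We number $\Pi$ so that $P_i=R_{\Pi\setminus\{i\}}$. Put
\[
\LL=\mathrm{End}_G(V),\qquad e=|\LL|,\qquad V_J=C_V(Q_J).
\]
We use three standard facts. For the first see \cite{Smith,Cabanes} and \cite[Section 2.8]{GLS3}; for the others see \cite[Section 2.6]{GLS3} and \cite[Section 2.8]{Carter}.
\begin{itemize}
\item[(F1)] $V_\emptyset$ has dimension $1$ over $\LL$, and $V_J$ is an absolutely irreducible $\LL L_J$-module.
\item[(F2)] $Q_J$ is weakly closed: every Sylow $2$-subgroup containing it lies in $R_J$.
\item[(F3)] Each double coset $R_JgR_J$ contains an element $x\in N$, with image $w$ in the Weyl group, such that $Q_J(R_J\cap Q_J^x)=Q_{J\cap Jw}$.
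\end{itemize}

Call a non-zero vector \emph{extremal} if it is fixed by a Sylow $2$-subgroup of $G$. The stabiliser of $V_\emptyset$ is a proper parabolic subgroup $R_{\Pi\setminus\Lambda}$, and $\emptyset\ne\Lambda\subseteq\mathcal F$ by Lemma~\ref{basic}(i). A \emph{neighbour} of $J$ is a node outside $J$ which is joined to a node of $J$. The next two lemmas make no use of $H$.

\begin{lemma}\label{face}
Let $J$ be minimal such that $V_J^\#$ contains a vector $v$ which is not extremal. Then $C_G(v)\le N_G(V_J)\le P_\beta$ for every neighbour $\beta$ of $J$.
\end{lemma}

\begin{proof}
Let $g\in C_G(v)$, and write $g=r_1xr_2$ with $r_1,r_2\in R_J$ and $x$ as in (F3). The vector $vr_2^{-1}=vr_1x$ is not extremal and lies in $V_J\cap V_Jx$. It is fixed by $Q_J$ and $Q_J^x$, so it lies in $V_{J\cap Jw}$. By minimality $Jw=J$, and so $x$ normalises $L_J$. Now $V_J$ and $V_Jx$ are irreducible $\LL L_J$-modules with non-zero intersection. They are therefore equal, and $g\in N_G(V_J)$.

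The group $N_G(V_J)$ is a standard parabolic subgroup. Suppose that it is not contained in $P_\beta$, where $\beta$ is joined to $\gamma\in J$. Then it contains a representative $y$ of the reflection in $\beta$. Any $\delta\in\Phi_J^+$ which involves $\gamma$ has $(\delta,\beta)<0$, so its reflection is a positive root involving $\beta$. Thus $X_\delta^y\le Q_J$. As $y$ stabilises $V_J$, it follows that $X_\delta$ centralises $V_J$. These subgroups $X_\delta$, together with $Q_J$, generate $Q_{J\setminus\{\gamma\}}$. Hence $v\in V_{J\setminus\{\gamma\}}$, against the minimality of $J$.
\end{proof}

\begin{lemma}\label{count}
If every vector of $V_J^\#$ is extremal, then $R_J$ is transitive on the $1$-dimensional $\LL$-subspaces of $V_J$, and
\[
|R_J:R_{J\setminus\Lambda}|=1+e+\dots+e^{d-1},\qquad\text{where }d=\dim_\LL V_J.
\]
\end{lemma}

\begin{proof}
The stabiliser of $v\in V_J^\#$ has odd index and contains $Q_J$. By (F2) it contains a Sylow $2$-subgroup of $R_J$. So $v$ lies in an $R_J$-conjugate of $V_\emptyset$. The stabiliser of $V_\emptyset$ in $R_J$ is $R_{J\setminus\Lambda}$.
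\end{proof}

Immutability enters through the following consequence of Lemma~\ref{face}.

\begin{lemma}\label{extremal}
If each non-empty subset of $J$ has a neighbour outside $\mathcal F$, then every vector of $V_J^\#$ is extremal.
\end{lemma}

\begin{proof}
Otherwise take $K\subseteq J$ minimal such that $V_K^\#$ contains a vector $v$ which is not extremal. Then $K\ne\emptyset$, so $K$ has a neighbour $\beta\notin\mathcal F$. But $G=HC_G(v)=HP_\beta$ by Lemma~\ref{face}.
\end{proof}

\begin{lemma}\label{fundamental}
Either $H$ is transitive on $V^\#$, or $\Lambda$ consists of one node $\alpha$, $e=|X_\alpha|$, and $V$ is the fundamental module belonging to $\alpha$.
\end{lemma}

\begin{proof}
Call the triple \emph{small} if it is in row 1 of Table~\ref{tab} with $n\le3$, or in row 2. In a small triple every non-zero vector is extremal. Indeed, for $n=3$ or $5$ the order of $H$ is odd, and hence so is every orbit length. For $n=2$ we have $|H|=2(q+1)$, so $C_G(v)$ has index at most $2$ in a Borel subgroup, and a Borel subgroup has no subgroup of index $2$.

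If the triple is not small, then $|\Pi|\ge2$ and $\mathcal F$ consists of one node or of two nodes which are not joined. So Lemma~\ref{extremal} applies to $\Lambda$. In all cases, therefore, Lemma~\ref{count} applies to every subset of $\Lambda$.

Let $\alpha\in\Lambda$. By Table~\ref{tab}, $\langle X_\alpha,X_{-\alpha}\rangle\cong\SL_2(|X_\alpha|)$. Lemma~\ref{count} with $J=\{\alpha\}$ gives $|X_\alpha|=e+\dots+e^{d-1}$. As $|X_\alpha|$ and $e$ are powers of $2$, we get $d=2$ and $e=|X_\alpha|$. So $V_{\{\alpha\}}$ is the natural $\SL_2(e)$-module, and its non-zero vectors are conjugate. These include the vectors of $V_\emptyset^\#$, so all extremal vectors are conjugate. In a small triple, $G$ and $H$ are thus transitive on $V^\#$.

Assume that the triple is not small. If $|\Lambda|=2$, then $|R_\Lambda:R_\emptyset|=1+2e+e^2$, which Lemma~\ref{count} forbids. So $\Lambda=\{\alpha\}$. By Steinberg's theorems \cite[Section 2.8]{GLS3}, $V\otimes_\LL\overline\LL$ has a high weight $\sum c_i\omega_i$ with $0\le c_i<q$, where $c_i=0$ unless the node $i$ of the untwisted diagram lies over $\alpha$. Moreover $\dim_\LL V_{\{\alpha\}}=2^t$, where $t$ is the total number of non-zero binary digits of the $c_i$. Hence $t=1$ and the high weight is $2^j\omega_i$. A Frobenius twist does not change the underlying $\GF(2)G$-module, and the lemma follows.
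\end{proof}

\begin{proposition}\label{even}
If $G/Z$ is a classical group in characteristic $2$, then $H$ is transitive on $V^\#$ or one of Theorem~{\rm A(i)--(v)} holds.
\end{proposition}

\begin{proof}
We may assume that $V$ is the fundamental module of a node $\alpha\in\mathcal F$. Row 2 of Table~\ref{tab} was settled in the last proof. In rows 1 and 3, $V$ is the natural module or its dual, so $G$ and $H$ are transitive on $V^\#$. In rows 4, 5 and 6, $V$ is natural, and row 4 gives (i) and (ii). In row 5, $G$ has an orbit of length $2^8(2^9+1)$, but $2^8$ does not divide $|H|$. In row 6, $V|_H$ is the fully deleted permutation module and has an orbit of length $66$, while the $G$-orbits on $V^\#$ have lengths $495$ and $528$.

In rows 7, 8 and 9 we have $e=q$. Consider the following sets $J$.
\[
\begin{array}{llll}
\text{Row}&\text{Range}&J&|R_J:R_{J\setminus\Lambda}|\\
\hline
7&n\ge4&\{n-2,n-1,n\}&(q+1)(q^2+1)(q^3+1)\\
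8&n\ge3&\{n-1,n\}&(q+1)(q^3+1)\\
9&n\ge5&\{n-3,\dots,n\}&(q+1)(q^2+1)(q^3+1)
\end{array}
\]
The least node of any non-empty subset of $J$ is joined to a smaller node, which is not in $\mathcal F$. So Lemmas~\ref{extremal} and~\ref{count} apply. But the indices are $(1+q+\dots+q^6)+q^3$ and $(1+q+\dots+q^4)-q^2$, and neither has the form $1+q+\dots+q^{d-1}$. Hence $G$ is $\Sp_4(q)$, $\Sp_6(q)$, $\SU_4(q)$ or $\Omega_8^+(q)$.

For $\Sp_4(q)$, the module $V$ is the image of the natural module under a graph automorphism, so $H$ is transitive on $V^\#$. The group $\Sp_6(q)$ gives (iv). For $\SU_4(q)$, the module $V$ is the natural $\Omega_6^-(q)$-module. Lemma~\ref{clifford} excludes $3^3{:}\Sym(4)$, and $N_1\cong\GU_3(q)$ gives (i) with $n=3$. For $\Omega_8^+(q)$, we apply triality to make $V$ natural. Then $H$ lies in one of the two classes obtained by triality from $N_2^-$, from $N_1$, or from the $\Alt(9)$ which acts by its fully deleted permutation module. These are the subgroups in (ii), (iii) and (v) \cite[Table 8.50]{BHR}.
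\end{proof}

\begin{proof}[Proof of Theorem A]
By the classification of the finite simple groups and Propositions~\ref{alt}, \ref{spor}, \ref{exc}, \ref{odd} and~\ref{even}, every immutable triple is as stated. The numbers of conjugacy classes are given in \cite[Proposition 4.3.18]{KL}, \cite[Table 8.50]{BHR} and \cite{ATLAS}.

For the converse, the transitive case is clear. In (i)--(iv), $G$ preserves a non-degenerate quadratic form over $\GF(q)$, and so has at least $q$ orbits on $V^\#$. Also $H$ contains a group $\SU_m(q)$, with $m\ge3$, for which $V$ is the natural module; in (iii) and (iv) this is $\Omega_6^-(q)\cong\SU_4(q)$. By Witt's lemma this subgroup has exactly $q$ orbits on $V^\#$. So $G$ and $H$ have the same orbits.

In (v), the $G$-orbits on $V^\#$ are the $135$ singular and the $120$ non-singular vectors. By \cite[Table 4]{LPS} and triality, each of them admits a transitive maximal subgroup $\Alt(9)$. Of the three classes of maximal subgroups $\Alt(9)$, one acts by the fully deleted permutation module, with orbits of lengths $9$, $36$, $84$ and $126$. The other two are exchanged by the full orthogonal group, so both are transitive on both $G$-orbits.

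In (vi), the vectors are the even subsets of a $9$-set, and $\PGaL_2(8)$ is transitive on the subsets of each size \cite{BP}. So this triple is immutable as well.
\end{proof}

\end{document}
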